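\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{\large MODERATE DEVIATIONS FOR RANDOM FIELD CURIE-WEISS MODELS BY A CHANGE OF MEASURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the random field Curie-Weiss model, spins interact through their mean and each spin feels its own random magnetic field. L\"owe and Meiners proved that the total magnetization almost surely satisfies moderate deviations principles around the minima of an associated function $G$. We give a short proof of their theorems. It compares the Gibbs measure with a product measure, and the only probability estimates it needs are the inequalities of Chebyshev and Hoeffding. One argument covers minima of every type, with or without conditioning. It also shows that the moment assumption on the field and the restriction on the temperature at local minima can both be dropped.
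\end{abstract}

\section{Introduction}\label{Introduction}

The Curie-Weiss model is the standard example of a spin system whose phase transition can be analyzed explicitly. The fluctuations of its total magnetization $S_n$ are known on every scale. Limit theorems, including non-Gaussian ones at criticality, are due to Ellis and Newman \cite{EN}. The Large Deviations Principle (LDP) can be found in \cite{Ellis}, and Eichelsbacher and L\"owe \cite{EL} obtained Moderate Deviations Principles (MDPs) on the scales in between.

\noindent Adding i.\,i.\,d.\ local magnetic fields gives the random field Curie-Weiss model (RFCW). Here the limit theorems were found by Amaro de Matos and Perez \cite{AP}, an almost sure LDP was proved in \cite{LMT}, and almost sure MDPs were established by L\"owe and Meiners \cite{LM}. Dynamical MDPs for two-valued fields were later given by Collet and Kraaij \cite{CK}.

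\noindent The proof in \cite{LM} adds an independent Gaussian variable to $S_n$ (the Hubbard-Stratonovich transformation) and applies Laplace's method to the resulting density. The Gaussian must then be removed by a transfer principle, see also \cite{LMnote}. This last step is the laborious one. It uses separate results from \cite{EL} for degenerate and non-degenerate minima. Under conditioning it also needs the LDP, an exponential equivalence of two conditional laws, and a restriction on the temperature.

\noindent Our aim is to prove the same theorems without adding the Gaussian. Completing a square writes the Gibbs measure as an explicit density times a product measure, and this identity contains a free real parameter. To estimate the probability that $S_n$ is near a given value, we choose the parameter so that this value is typical for the product measure. The upper bound then holds because probabilities are at most one, and the lower bound follows from Chebyshev's inequality.

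\noindent The ingredients are classical. The change of measure is Cram\'er's \cite{Cramer}, see \cite[Section 2.2]{DZ}, and the completed square is the one behind the Hubbard-Stratonovich transformation in \cite{EN,AP,LM}. The closest approach we know is that of Bianchi, Bovier and Ioffe \cite[Section 1.1]{BBI}. For bounded fields, they derive the point probabilities of $S_n$ from sharp large deviations estimates for independent spins, and expand them near non-degenerate critical points. Point probabilities are also used by Can and Pham \cite{CP} for the critical model without disorder. Our observation is that an MDP needs no sharp estimate at all: an explicit linear choice of the parameter is accurate enough, even at a degenerate minimum. No result from these papers is used in the proof.

\noindent Section \ref{Model} defines the model, and Section \ref{Main} states the theorems. Section \ref{Examples} gives two examples that lie outside the hypotheses of \cite{LM}. Section \ref{Auxiliary} contains two lemmas, from which the theorems are deduced in Section \ref{Proofs}.

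\section{Random field Curie-Weiss models}\label{Model}

Fix an inverse temperature $\beta>0$ and an arbitrary probability measure $\nu$ on $\R$. The field $h=(h_i)_{i\in\N}$ has law $\mu=\nu^{\otimes\N}$. Given $h$, the Gibbs measure on $\{-1,+1\}^n$ is
\begin{equation*}
P_n(\sigma)~=~\frac1{Z_n}\exp\Big(\frac{\beta}{2n}S_n^2+\beta\sum_{i=1}^n h_i\sigma_i\Big),
\qquad S_n=\sum_{i=1}^n\sigma_i,
\end{equation*}
where $Z_n$ is the normalizing constant. We suppress the dependence on $\beta$ and $h$. Put
\begin{equation*}
T(x)~=~\int_\R\tanh[\beta(x+s)]\,d\nu(s),
\qquad
G(x)~=~\beta\int_0^x\big(y-T(y)\big)\,dy .
\end{equation*}
If $\nu$ has a finite first moment, then $G$ differs only by a constant from the function $\frac\beta2x^2-\int\ln\cosh[\beta(x+s)]\,d\nu(s)$ used in \cite{LM}. For every $\nu$, the function $T$ is real analytic, with $|T|<1$ and $0<T'\le\beta$.

\noindent As in \cite{LM}, a local or global minimum $m$ of $G$ has \emph{type} $k\in\N$ and \emph{strength} $\lambda>0$ if
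\begin{equation}\label{eq:type}
G(m+u)-G(m)~=~\frac{\lambda u^{2k}}{(2k)!}+O(|u|^{2k+1})\qquad\text{as }u\to0 .
\end{equation}
Every minimum has a type, since $G$ is analytic and not constant. From $G'(m)=0$ we get $m=T(m)\in(-1,1)$. From $G''=\beta(1-T')$ we get
\begin{equation}\label{eq:kappa}
\kappa~:=~\frac1{T'(m)}~=~
\begin{cases}
\beta/(\beta-\lambda),&\text{if }k=1,\\
1,&\text{if }k\ge2.
\end{cases}
\end{equation}
In particular, $\lambda<\beta$ if $k=1$, and $\kappa\ge1$ in all cases.

\section{Main results}\label{Main}

Probability measures $\rho_n$ on $\R$, defined for all large $n$, satisfy an MDP with speed $v_n$ and rate function $I$ if $I\ge 0$ has compact level sets and, for all Borel sets $B$,
\begin{equation*}
-\inf_{B^\circ}I~\le~\liminf_{n\to\infty}\frac1{v_n}\ln\rho_n(B)~\le~\limsup_{n\to\infty}\frac1{v_n}\ln\rho_n(B)~\le~-\inf_{\overline B}I .
\end{equation*}
For a minimum $m$ of $G$, let
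\begin{equation*}
A(m)~=~\inf\{|y-m| : y\ne m,\ G(y)\le G(m)\},\qquad \inf\emptyset=\infty .
\end{equation*}
By \eqref{eq:type}, $A(m)>0$.

\begin{theorem}[MDP, conditioned version]\label{thm:cond}
Let $m$ be a local or global minimum of $G$, of type $k$ and strength $\lambda$. For $\mu$-almost every $h$ the following holds. For all $0<a<A(m)$ and all $\alpha$ with
\begin{equation}\label{eq:alpha}
1-\frac1{2(2k-1)}~<~\alpha~<~1,
\end{equation}
the measures
\begin{equation*}
P_n\Big(\frac{S_n-nm}{n^\alpha}\in\bullet\ \Big|\ \frac{S_n}n\in[m-a,m+a]\Big)
\end{equation*}
satisfy an MDP with speed $n^{1-2k(1-\alpha)}$ and rate function
\begin{equation}\label{eq:rate}
I(t)~=~
\begin{cases}
\dfrac{t^2}{2(\lambda^{-1}-\beta^{-1})},&\text{if }k=1,\\[12pt]
\dfrac{\lambda t^{2k}}{(2k)!},&\text{if }k\ge2.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}[MDP, unconditioned version]\label{thm:uncond}
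Let $G$ have a unique global minimum $m$, of type $k$ and strength $\lambda$. For $\mu$-almost every $h$ and all $\alpha$ as in \eqref{eq:alpha}, the laws of $(S_n-nm)/n^\alpha$ under $P_n$ satisfy an MDP with speed $n^{1-2k(1-\alpha)}$ and rate function \eqref{eq:rate}.
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.2 of \cite{LM} (we refer throughout to the arXiv version of June 2012). Both theorems there assume that $\nu$ has a finite second moment. The conditioned one also assumes
\begin{equation}\label{eq:old}
\beta>\frac{2H}{b^2},\qquad\text{where } H=G(m)-\inf G,\quad b=\inf\{|y-m|:G(y)<G(m)\}.
\end{equation}
Condition \eqref{eq:old} serves to compare conditioning on $S_n/n$ with conditioning on a Gaussian perturbation of $S_n/n$. We never make this comparison.
\end{remark}

\noindent The proof has three parts.
\begin{enumerate}
\item We express $P_n$ through a family of product measures $Q_{n,x}$, $x\in\R$ (Lemma \ref{lem:tilt}).
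\item We control the disorder by one uniform estimate (Lemma \ref{lem:field}).
\item To examine $S_n/n$ near $m+u$ for small $u$, we take $x=m+\kappa u$. Both bounds of the MDP are read off from the resulting density, and the choice $x=m+u$ disposes of the tails.
\end{enumerate}

\section{Examples}\label{Examples}

\begin{example}[A metastable state close to its disappearance]
Let $\beta>1$ and $\nu=\delta_\theta$, and write $G_\theta$ for $G$. On $(-1,1)$, the derivative $G_\theta'$ has the sign of $\psi-\theta$, where $\psi(x)=\beta^{-1}\artanh x-x$. Put $x_*=\sqrt{1-1/\beta}$. Then $\psi$ increases from $-\infty$ to $\theta_*:=\psi(-x_*)>0$ on $(-1,-x_*]$, and decreases on $[-x_*,x_*]$. For $0<\theta<\theta_*$, the solution $m_\theta<-x_*$ of $\psi=\theta$ is a local minimum of type 1. Theorem \ref{thm:cond} gives a conditioned MDP at $m_\theta$ with speed $n^{2\alpha-1}$ and rate function
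\begin{equation*}
I(t)~=~\frac{1-\beta(1-m_\theta^2)}{2(1-m_\theta^2)}\,t^2 .
\end{equation*}
As $\theta\uparrow\theta_*$ we have $m_\theta\to-x_*$, and $G_{\theta_*}$ is strictly decreasing on $[-x_*,x_*]$. So $G_\theta(m_\theta)-G_\theta(y)$ has a positive limit for every $y\in(-x_*,x_*]$. Hence $H$ stays away from zero while $b\to0$, and \eqref{eq:old} fails for $\theta$ close to $\theta_*$.
\end{example}

\begin{example}[Cauchy field]
Let $\nu$ be a centered Cauchy distribution and $\beta\le1$. Then $T(0)=0$ and $T'<1$, so $0$ is the only minimum of $G$, and it has type 1. Although $\nu$ has no mean, Theorem \ref{thm:uncond} applies. Almost surely, for $1/2<\alpha<1$, the laws of $S_n/n^\alpha$ satisfy an MDP with speed $n^{2\alpha-1}$ and rate function $(1-\beta q)t^2/(2q)$, where $q=\int\cosh^{-2}(\beta s)\,d\nu(s)$.
\end{example}

\section{Auxiliary results}\label{Auxiliary}

Fix a minimum $m$ of $G$. The empirical counterparts of $T$ and $G$ are
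\begin{equation*}
T_n(x)=\frac1n\sum_{i=1}^n\tanh[\beta(x+h_i)],\qquad
G_n(x)=\frac\beta2x^2-\frac1n\sum_{i=1}^n\ln\cosh[\beta(x+h_i)] .
\end{equation*}
For $x\in\R$, consider the product probability measure
\begin{equation*}
Q_{n,x}(\sigma)~=~\prod_{i=1}^n\frac{e^{\beta(x+h_i)\sigma_i}}{2\cosh[\beta(x+h_i)]} .
\end{equation*}
Under $Q_{n,x}$, the variable $S_n/n$ has mean $T_n(x)$ and variance at most $1/n$. Since conditional probabilities are ratios, we may replace $P_n$ by a constant multiple of it. A convenient one is the finite measure
\begin{equation*}
W_n~=~2^{-n}Z_n\,e^{nG_n(m)}\,P_n .
\end{equation*}

\begin{lemma}\label{lem:tilt}
For all $x\in\R$ and $\sigma\in\{-1,+1\}^n$,
\begin{equation}\label{eq:tilt}
W_n(\sigma)~=~\exp\bigg(-n\big[G_n(x)-G_n(m)\big]+\frac{\beta n}2\Big(\frac{S_n}n-x\Big)^2\bigg)\,Q_{n,x}(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $G_n$,
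\begin{equation*}
e^{-nG_n(x)}Q_{n,x}(\sigma)~=~2^{-n}\exp\Big(\beta xS_n-\frac{\beta n}2x^2+\beta\sum_{i=1}^nh_i\sigma_i\Big).
\end{equation*}
Multiplying by $\exp\big(\frac{\beta n}2(S_n/n-x)^2\big)$ turns the right-hand side into $2^{-n}Z_nP_n(\sigma)$.
\end{proof}

\noindent The second lemma is a standard uniform law of large numbers. We use Hoeffding's inequality \cite{Hoeffding}: the average of $n$ independent $[-1,1]$-valued variables differs from its mean by more than $\eta$ with probability at most $2e^{-n\eta^2/2}$.

\begin{lemma}\label{lem:field}
Let $\eps_n=\sup_{|x|\le1}|T_n(x)-T(x)|$. Then $\eps_n=O(\sqrt{(\ln n)/n})$ for $\mu$-almost every $h$. Moreover, for all $x\in[-1,1]$,
\begin{equation}\label{eq:field}
\big|[G_n(x)-G_n(m)]-[G(x)-G(m)]\big|~\le~\beta\eps_n|x-m| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_n=\sqrt{6(\ln n)/n}$. The probability that $|T_n-T|>\eta_n$ at one of the points $j/n$, $j=-n,\dots,n$, is at most $2(2n+1)n^{-3}$, which is summable. Both $T_n'$ and $T'$ take values in $[0,\beta]$, so $T_n-T$ is $\beta$-Lipschitz. By the Borel-Cantelli lemma, almost surely $\eps_n\le\eta_n+\beta/n$ for all large $n$. For \eqref{eq:field}, integrate $G_n'-G'=\beta(T-T_n)$ from $m$ to $x$.
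\end{proof}

\section{Proofs}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Fix $h$ for which the bound on $\eps_n$ in Lemma \ref{lem:field} holds. This requirement does not involve $a$ or $\alpha$, and it is all we use about $h$. Fix $a$ and $\alpha$ as in the theorem, and put
\begin{equation*}
r_n=n^{\alpha-1},\qquad v_n=nr_n^{2k},\qquad X_n=\frac{S_n/n-m}{r_n},\qquad D_n=\{|S_n/n-m|\le a\}.
\end{equation*}
Thus $v_n$ is the claimed speed and $X_n=(S_n-nm)/n^\alpha$. Condition \eqref{eq:alpha} says that $r_n\to0$ and that $\sqrt n\,r_n^{2k-1}$ is a positive power of $n$. As $v_n\ge(\sqrt n\,r_n^{2k-1})^2$, it follows that
\begin{equation}\label{eq:scales}
\eps_n=o(r_n^{2k-1}),\qquad \ln n=o(v_n),\qquad nr_n^2\ge v_n\to\infty .
\end{equation}

\medskip\noindent\emph{The density.}
For $t\in\R$ let $Q_n^t=Q_{n,x}$ with $x=m+\kappa tr_n$. For bounded $t$ and large $n$, this $x$ lies in $[-1,1]$. Inserting \eqref{eq:field}, \eqref{eq:type} and \eqref{eq:scales} into \eqref{eq:tilt} gives
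\begin{equation*}
\frac1{v_n}\ln\frac{W_n(\sigma)}{Q_n^t(\sigma)}~=~-\frac{\lambda(\kappa t)^{2k}}{(2k)!}+\frac\beta2r_n^{2-2k}(X_n-\kappa t)^2+o(1),
\end{equation*}
where $o(1)$ does not depend on $\sigma$ and is uniform for bounded $t$. By \eqref{eq:kappa}, for $k=1$ as well as for $k\ge2$,
\begin{equation*}
(\kappa-1)r_n^{2-2k}=\kappa-1
\qquad\text{and}\qquad
\frac{\lambda(\kappa t)^{2k}}{(2k)!}-\frac\beta2(\kappa-1)^2t^2=I(t).
\end{equation*}
(For $k=1$ the second identity reads $\lambda\kappa^2-\beta(\kappa-1)^2=\lambda\beta/(\beta-\lambda)$.) Writing $X_n-\kappa t=(X_n-t)-(\kappa-1)t$ and expanding the square, we obtain
\begin{equation}\label{eq:key}
\frac1{v_n}\ln\frac{W_n(\sigma)}{Q_n^t(\sigma)}~=~-I(t)-\beta(\kappa-1)t(X_n-t)+\frac\beta2r_n^{2-2k}(X_n-t)^2+o(1).
\end{equation}

\medskip\noindent\emph{Lower bound.}
Let $B$ be a Borel set and $t\in B^\circ$. Take $\delta>0$ with $(t-\delta,t+\delta)\subset B$. Since $T(m)=m$, $\kappa T'(m)=1$ and $\eps_n=o(r_n)$, the mean of $S_n/n$ under $Q_n^t$ is
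\begin{equation*}
T_n(m+\kappa tr_n)~=~m+tr_n+o(r_n).
\end{equation*}
So under $Q_n^t$ the mean of $X_n$ tends to $t$, and its variance is at most $1/(nr_n^2)\to0$. By Chebyshev's inequality, the event $E_n=\{|X_n-t|<\delta\}$ satisfies $Q_n^t(E_n)\to1$. On $E_n$, the right-hand side of \eqref{eq:key} is at least $-I(t)-\beta(\kappa-1)|t|\delta+o(1)$, because the square is non-negative. Also $E_n\subset\{X_n\in B\}\cap D_n$ for large $n$. Letting $n\to\infty$, then $\delta\to0$, and optimizing over $t$, we find
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1{v_n}\ln W_n(\{X_n\in B\}\cap D_n)~\ge~-\inf_{B^\circ}I .
\end{equation}

\medskip\noindent\emph{Upper bound.}
Fix $K\ge1$, and let $t$ be a value that $X_n$ takes on $D_n$. If $|t|\le K$, then \eqref{eq:key} on the event $\{X_n=t\}$ and the bound $Q_n^t(X_n=t)\le1$ give, uniformly in $t$,
\begin{equation}\label{eq:near}
W_n(X_n=t)~\le~e^{-v_n(I(t)+o(1))} .
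\end{equation}
Now let $|t|>K$. By \eqref{eq:type} and $a<A(m)$, the function $[G(m+u)-G(m)]/u^{2k}$ extends to a positive continuous function on $[-a,a]$. Let $c>0$ be its minimum. The point $x=m+tr_n$ is a value of $S_n/n$, so it lies in $[-1,1]$, and $|x-m|\le a$. For this $x$ the square in \eqref{eq:tilt} vanishes on $\{X_n=t\}$. With \eqref{eq:field} we get
\begin{equation}\label{eq:far}
W_n(X_n=t)~\le~e^{-n[G_n(x)-G_n(m)]}~\le~e^{-v_n(ct^{2k}-\beta\eps_nr_n^{1-2k}|t|)}~\le~e^{-v_ncK^{2k}/2}
\end{equation}
as soon as $\beta\eps_nr_n^{1-2k}\le c/2$, which holds for large $n$ by \eqref{eq:scales}.

\noindent The variable $X_n$ takes only $n+1$ values, and $\ln(n+1)=o(v_n)$. Summing \eqref{eq:near} and \eqref{eq:far} over the values in $B$ and letting $n\to\infty$ gives the upper bound $-\min\{\inf_BI,\,cK^{2k}/2\}$. As $K$ is arbitrary,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1{v_n}\ln W_n(\{X_n\in B\}\cap D_n)~\le~-\inf_BI~\le~-\inf_{\overline B}I .
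\end{equation}

\medskip\noindent\emph{Normalization.}
For $B=\R$, the bounds \eqref{eq:lower} and \eqref{eq:upper} show that $v_n^{-1}\ln W_n(D_n)\to0$. In particular, $P_n(D_n)>0$ for large $n$. Since
\begin{equation*}
P_n(X_n\in B\mid D_n)~=~\frac{W_n(\{X_n\in B\}\cap D_n)}{W_n(D_n)},
\end{equation*}
\eqref{eq:lower} and \eqref{eq:upper} are the two bounds of the MDP. The level sets of $I$ are compact by \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
If $m$ is the unique global minimum of $G$, then $A(m)=\infty$. Apply Theorem \ref{thm:cond} with $a=2$. The conditioning event is then the whole space, since $|S_n/n|\le1$ and $|m|<1$.
\end{proof}

\end{document}
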